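\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.25cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RL}{R_\Lambda}
\newcommand{\oP}{\overline{\Pi}}

\title{Four-coloring graphs without an induced six-vertex path\\ plus a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 4-coloring problem is known to be solvable in polynomial time for $P_6$-free graphs and NP-complete for $P_7$-free graphs. We determine how far the first result extends. For every fixed $r$, we give a polynomial-time algorithm for 4-coloring $(P_6+rP_2)$-free graphs, and we show that the problem is NP-complete for $(P_6+P_3)$-free graphs. This settles the complexity of 4-coloring $H$-free graphs for every $H$ that contains an induced $P_6$. Our algorithm does not use the one for $P_6$-free graphs, so it also gives a new and much shorter proof of that theorem.
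\end{abstract}

\section{Introduction}

The \emph{$k$-coloring problem} asks whether the vertices of a given graph can be assigned colors from $[k]=\{1,\dots,k\}$ so that adjacent vertices get different colors. In \emph{list $k$-coloring}, each vertex must take its color from a prescribed subset of $[k]$. Both problems are NP-complete for $k\ge3$.

\paragraph{Coloring $H$-free graphs.}
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A long-running program, surveyed in~\cite{survey}, aims to determine the complexity of $k$-coloring $H$-free graphs for all $k$ and $H$. For $k\geq 3$ the problem stays NP-complete unless $H$ is a disjoint union of paths~\cite{holyer,KL,LG}. Write $P_t$ for the path on $t$ vertices.

\begin{theorem}[Ho\`ang \emph{et al.}~\cite{hoang}; Huang~\cite{huang}]\label{thm:paths}
For every fixed $k$, the $k$-coloring problem is solvable in polynomial time for $P_5$-free graphs. It is NP-complete for $P_7$-free graphs if $k\ge4$, and for $P_6$-free graphs if $k\ge5$.
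\end{theorem}

When Chudnovsky, Schaudt, Spirkl, Stein and Zhong~\cite{source} gave their approximation algorithm for 3-colorable $P_t$-free graphs, two cases were unresolved. For the first, $k=3$ and $t\ge8$, a quasi-polynomial algorithm was later found~\cite{PPR}. The second was settled in two long papers.

\begin{theorem}[Chudnovsky, Spirkl and Zhong~\cite{CSZ}]\label{thm:CSZ}
The 4-coloring problem is solvable in polynomial time for $P_6$-free graphs.
\end{theorem}

\paragraph{Disconnected forbidden graphs.}
We write $F+F'$ for a disjoint union and $rF$ for $r$ disjoint copies of $F$. With three colors, short paths can be added to $P_6$ at no cost.

\begin{theorem}[Chudnovsky, Huang, Spirkl and Zhong~\cite{CHSZ}]\label{thm:three}
For every fixed $r$, list 3-coloring is solvable in polynomial time for $(P_6+rP_3)$-free graphs.
\end{theorem}

For all fixed $k$ and $r$, list $k$-coloring is polynomial if $H=P_5+rP_1$~\cite{CGKP} or $H=rP_3$~\cite{CHS}. In contrast, $k$-coloring is NP-complete for $H=P_5+P_2$~\cite{CHSZ} and $H=2P_4$~\cite{HLS} when $k\ge5$, and for $H=P_4+P_2$ when $k\ge6$~\cite{Rz}.

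For $k=4$, we know of no published result that goes beyond those above; see~\cite{Rz} for a recent account. In particular, they do not cover $P_4+P_2$, $P_5+P_2$ or $P_6+P_1$. The usual way to add components to $H$ is to pass to the list problem. This is not available for $P_6$, since list 4-coloring is NP-complete for $P_6$-free graphs~\cite{GPS}.

\paragraph{Our contribution.}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $r$, there is a polynomial-time algorithm that finds a 4-coloring of a given $(P_6+rP_2)$-free graph, or determines that there is none.
\end{theorem}

We also prove, in Theorem~\ref{thm:hard}, that 4-coloring is NP-complete for $(P_6+P_3)$-free graphs and for $(P_5+2P_3)$-free graphs. So Theorem~\ref{thm:main} is the largest possible extension of Theorem~\ref{thm:CSZ} to a class defined by one forbidden induced subgraph, unless P${}={}$NP.

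\begin{cor}\label{cor:main}
Let $H$ contain an induced $P_6$. Then 4-coloring $H$-free graphs is polynomial if $H$ is an induced subgraph of $P_6+rP_2$ for some $r$, and NP-complete otherwise.
\end{cor}

The only earlier coloring algorithms we use are Theorem~\ref{thm:three} and the reduction of lists of size two to \textsc{2Sat}~\cite{edwards}. The main difficulty is that shrinking lists carelessly can create an instance of the NP-complete list problem. Our key tool, Lemma~\ref{lem:prune}, shrinks lists so that each removed color is either explained by one of boundedly many vertices or does no harm.

Several ingredients have precedents. A hitting set theorem is used for coloring in~\cite{CHSZ}, and three-vertex paths with pairwise intersecting lists are eliminated in~\cite{HLS}. The proof of Lemma~\ref{lem:width} uses the path argument of Gy\'arf\'as~\cite{gyarfas}, as does~\cite{source}. Splitting the four colors into two pairs and finishing with \textsc{2Sat} is an idea from~\cite{CSZ}.

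\section{Algorithm}

Fix $r\ge1$ and let $H=P_6+rP_2$. A quantity is \emph{bounded} if it is at most a function of $r$ and of any other parameters named. We write $N(X)$ for the set of all vertices with a neighbor in $X$; it may meet $X$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A vertex is \emph{mixed} on an edge if it is not an end of the edge and is adjacent to exactly one end. \emph{Twins} are adjacent vertices that otherwise have the same neighbors.

\paragraph{A pruning lemma.}
We need the $(p,q)$-theorem for bounded VC-dimension.

\begin{theorem}[Matou\v sek~\cite{matousek}]\label{thm:pq}
For every $h$ there is $\kappa\geq 1$ such that for every $p>\kappa$ there is $\tau$ with the following property. Every finite family of nonempty sets of VC-dimension at most $h$ either has a hitting set of size at most $\tau$, or has $p$ distinct members such that no element lies in more than $\kappa$ of them.
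\end{theorem}

\begin{lemma}\label{lem:vc}
Let $J$ be a stable set in a 4-colorable $H$-free graph. The sets $N(O)\cap J$ with $|O|\le m$ form a family whose VC-dimension is bounded in terms of $r$ and $m$.
\end{lemma}

\begin{proof}
The graph $H$ is bipartite with sides of size $r+3$, and its vertices have distinct neighborhoods. Hence the neighborhoods of the vertices in one color class do not shatter $r+3$ vertices of $J$. By the Sauer--Shelah lemma, the neighborhoods of all vertices have $O(s^{r+2})$ traces on any $s$ vertices of $J$. Unions of at most $m$ of them have $O(s^{m(r+2)})$ traces, which is less than $2^s$ for large $s$.
\end{proof}

Call two vertex sets \emph{linked} if some edge has one end in the first and the other end in the second.

\begin{lemma}\label{lem:prune}
Let $D$ be a 4-colorable $P_6$-free graph with a maximal stable set $J$. Let $\mathcal O$ be a family of sets of at most $m$ vertices, each containing an edge, with no $q$ pairwise unlinked members. Then there are sets $W\subseteq J$ and $X$ with $N(W)\subseteq X\subseteq V(D)\setminus J$ such that
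\begin{enumerate}[(a)]
\item $X$ meets every member of $\mathcal O$;
\item no vertex of $X\setminus N(W)$ is mixed on an edge of $D-X$; and
\item $|W|$ is bounded, and whether a vertex lies in $X$ depends only on its neighbors in some set of bounded size.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=1$, then $\mathcal O$ is empty and we take $W=X=\emptyset$. Otherwise let $\kappa$ be given by Lemma~\ref{lem:vc} and Theorem~\ref{thm:pq}. Put $n_{3m+1}=5\kappa+1$, and $n_i=(m^2+2)n_{i+1}$ for $0\le i\le 3m$. Call a stable set disjoint from $J$ \emph{sparse} if every vertex of $J$ has at most $\kappa$ neighbors in it.

The sets $N(O)\cap J$ with $O\in\mathcal O$ are nonempty, because $J$ is maximal. Apply Theorem~\ref{thm:pq} to them with $p=(5\kappa)^m n_0$. If we obtain a hitting set $W$, take $X=N(W)$. Otherwise we obtain $p$ members of $\mathcal O$ such that each vertex of $J$ has neighbors in at most $\kappa$ of them. In particular, each vertex outside $J$ lies in at most $\kappa$ of them. Write these members as $m$-tuples, repeating entries if necessary. By the pigeonhole principle there is a \emph{sample} of $n_0$ of them such that, for each coordinate, the entries either all lie in $J$, or are distinct and form a sparse set.

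For each coordinate of the second kind we maintain a \emph{stack} of pairwise complete sparse sets. The first set of the stack consists of the entries of the sample in that coordinate, and initially it is the only one. At stage $i=0,1,\dots$, the sample and all sets in the stacks have size $n_i$. For a stack, let $U$ be the set of vertices outside $J$ with at least $n_{i+1}$ neighbors in each of its sets. Split $U$ into boundedly many classes according to the neighbors in the stack. For each class, apply Theorem~\ref{thm:pq} with $p=4n_{i+1}$ to the sets $N(v)\cap J$ with $v$ in the class.

Suppose the second outcome occurs for some class. Since $D$ is 4-colorable, this class contains a sparse set of size $n_{i+1}$. That set is complete to $n_{i+1}$ vertices of each set of the stack. Add it to the stack, shrink the sample and all other sets to size $n_{i+1}$ accordingly, and go to stage $i+1$. A stack has at most four sets, so the process stops at some stage $i\le3m$. Write $n=n_i$ and $\theta=n_{i+1}$. There is now a bounded set $W_0\subseteq J$ with $U\subseteq N(W_0)$ for every stack.

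For each vertex $v$ in a stack, choose a neighbor $j(v)\in J$. Let $W$ consist of $W_0$, the vertices $j(v)$, and the entries of the sample that lie in $J$. Let $X$ consist of $N(W)$ and all vertices with more than $2\kappa$ neighbors in some set of a stack that has at least two sets. Then $X\cap J=\emptyset$.

We check (b). Let $u\in X\setminus N(W)$, and let $S$ be a set in which $u$ has more than $2\kappa$ neighbors, in a stack with at least two sets. We first show that $u$ has at least $\theta$ neighbors in some set of this stack. Suppose not, and let $j\in J$ be a neighbor of $u$. Choose in turn
\begin{itemize}
\item $v\in S$ nonadjacent to $u$ and $j$;
\item $v'\in S$ adjacent to $u$ and nonadjacent to $j$ and $j(v)$; and
\item $w$ in another set of the stack, nonadjacent to $u$, $j$ and $j(v)$.
\end{itemize}
Then $j,u,v',w,v,j(v)$ is an induced $P_6$, a contradiction.

So $u$ has at least $\theta$ neighbors in a set $S'$ of the stack. Since $u\notin N(W_0)$, it has fewer than $\theta$ neighbors in another set $S''$. Suppose that $ba$ is an edge of $D-X$, with $u$ adjacent to $b$ but not to $a$. Choose $v\in S''$ nonadjacent to $u,a,b$, and then $w\in S'$ adjacent to $u$ and nonadjacent to $a,b,j(v)$. This is possible because $n>\theta+4\kappa$ and $\theta>5\kappa$. Now $a,b,u,w,v,j(v)$ is an induced $P_6$. This proves (b).

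A vertex outside $X$ has neighbors in fewer than $m\theta$ members of the sample. Since $n>m^2\theta$, every member of $\mathcal O$ that avoids $X$ is unlinked to some member $O$ of the sample. For each such $O$, the members unlinked to $O$ include no $q-1$ pairwise unlinked ones. Apply induction to these $n$ families, with the same $D$ and $J$, and add the resulting sets to $W$ and $X$. Properties (b) and (c) are preserved under these unions, and (a) now holds.
\end{proof}

\paragraph{Instances and witnesses.}
From now on, $G$ is a connected 4-colorable $H$-free graph with at least one edge. The algorithm makes a bounded number of \emph{guesses}, each among polynomially many options. We describe a branch on which all guesses are right.

An \emph{instance} consists of an induced subgraph $G'$ of $G$, with a list $L(v)\subseteq[4]$ and a \emph{demand} $\delta(v)\in\{1,2,3\}$ for each vertex. A vertex of demand 3 may also carry a family of \emph{permitted} triples. A \emph{solution} assigns to each $v$ a set $\varphi(v)\subseteq L(v)$ of size $\delta(v)$, permitted where this applies, so that adjacent vertices get disjoint sets. Each reduction below preserves the existence of a solution, and can be undone in polynomial time given a solution of the reduced instance.

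We may replace a vertex of demand $\delta$ by $\delta$ twins. The resulting graph is $(P_6+rP_3)$-free, so Theorem~\ref{thm:three} solves any instance in which only three colors are available.

Let $\Gamma_c=\{v\in V(G'):c\in L(v)\}$. For an edge $uv$, put $R(uv)=L(u)\cap L(v)$ and call $|R(uv)|$ its \emph{width}. A vertex is \emph{full} if its list is $[4]$. Until the last step, we maintain the following for every color $c$.

\begin{itemize}
\item[(W)] There are a fixed set $\Gamma_c^0\supseteq\Gamma_c$ that induces a $P_6$-free subgraph of $G$, and a bounded set $W_c\subseteq\Gamma_c^0$ of \emph{witnesses} with no neighbors in $\Gamma_c$. Every vertex of $G'$ outside $\Gamma_c$ that is mixed on an edge of $G[\Gamma_c]$ has a neighbor in $W_c$.
\end{itemize}

Witnesses need not belong to $G'$, so deleting vertices preserves (W). If $c\in\varphi(s)$, we may \emph{pin} $s$ with color $c$: add $s$ to $W_c$ and remove $c$ from the lists of its neighbors. This preserves both (W) and the solution $\varphi$.

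\begin{lemma}\label{lem:start}
With a bounded number of guesses, we either find a 4-coloring of $G$, or obtain a solvable instance satisfying \textup{(W)} in which $G'=G$, all demands are 1, and some vertex is not full.
\end{lemma}

\begin{proof}
Extend the classes of a 4-coloring to maximal stable sets $J_1,\dots,J_4$. For each $c$, apply Theorem~\ref{thm:pq} with $p=2\kappa+1$ to the sets $N(Q)\cap J_c$, where $Q$ ranges over the vertex sets of induced $P_6$'s. Note that $Q\subseteq N(Q)$.

Suppose that for some $c$ we get paths $Q_1,\dots,Q_p$ such that each vertex of $J_c$ lies in at most $\kappa$ of the sets $N(Q_i)$. Each graph $G-N(Q_i)$ is $rP_2$-free. It therefore has polynomially many maximal stable sets~\cite{BY}, and these can be listed in polynomial time~\cite{TIAS}. Guess one, say $I_i$, that contains $J_c\setminus N(Q_i)$. Let $I$ be the set of vertices lying in more than $\kappa$ of the sets $I_i$. Then $J_c\subseteq I$, and $I$ is stable, since any two of its vertices lie in a common $I_i$. We 3-color $G-I$ by Theorem~\ref{thm:three}.

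Otherwise, for each $c$ we guess a bounded nonempty hitting set $W_c\subseteq J_c$, and put $\Gamma_c=\Gamma_c^0=V(G)\setminus N(W_c)$.
\end{proof}

A \emph{violation} is an induced path $u,b,a$ of $G'$ whose three lists pairwise intersect and for which $R(ub)\ne R(ba)$.

\begin{lemma}\label{lem:round}
In a solvable instance satisfying \textup{(W)}, the number of pairwise anticomplete violations is bounded. Moreover, we can guess smaller lists that preserve \textup{(W)} and a given solution, such that every violation of the old instance has two vertices with disjoint new lists.
\end{lemma}

\begin{proof}
Orient each violation so that some color $d$ lies in $R(ba)\setminus L(u)$. By (W), $u$ has a neighbor $s\in W_d$, and $s$ is anticomplete to $\{a,b\}$. Suppose that $r+2$ pairwise anticomplete violations $u_i,b_i,a_i$ have the same $d$ and $s$. Then the path $a_1,b_1,u_1,s,u_2,b_2$ and the edges $b_ia_i$ with $i\ge3$ induce $H$. This proves the first claim.

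Let $D$ be the disjoint union of the four graphs $G[\Gamma_c]$, with vertices $(v,c)$. Given a solution $\varphi$, let $J$ be a maximal stable set of $D$ containing all $(v,c)$ with $c\in\varphi(v)$. For each violation and each choice of $c_1\in R(ub)$, $c_2\in R(ba)$ and $c_3\in L(u)\cap L(a)$, put into $\mathcal O$ the set
\[
\{(u,c_1),(b,c_1),(b,c_2),(a,c_2),(u,c_3),(a,c_3)\}.
\]
Two unlinked members with the same $c_1,c_2,c_3,d$ come from anticomplete violations. Indeed, any two positions share one of $c_1,c_2,c_3$, which excludes edges. A common vertex would be $u$ in both violations, or an end of $ba$ in both, and this also gives a link. So Lemma~\ref{lem:prune} applies with bounded $q$. Guess the set $X$, remove $c$ from $L(v)$ for each $(v,c)\in X$, and add the vertices of $W$ to the corresponding witness sets. Then (b) gives (W), and (a) gives the last claim.
\end{proof}

We call one application of Lemma~\ref{lem:round} a \emph{round}. A round may create new violations. However, any small set of vertices is free of them at some time.

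\begin{cor}\label{cor:stable}
After eleven consecutive rounds, let $Z$ be a set of at most five vertices whose lists have size at least two. Then one of the rounds changed no list in $Z$, and $Z$ contained no violation at that time.
\end{cor}

\begin{proof}
The lists in $Z$ lose at most ten colors in total, and a round changes a list in every violation.
\end{proof}

\paragraph{Edges with many common colors.}

\begin{lemma}\label{lem:width}
With a bounded number of guesses, the instance from Lemma~\ref{lem:start} can be reduced to one that satisfies \textup{(W)} and has no edge of width more than two.
\end{lemma}

\begin{proof}
We remove the edges of width $j$, first for $j=4$ and then for $j=3$. A \emph{piece} is a component, with at least two vertices, of the graph formed by the edges of width $j$. For a set $A$ of $j$ colors, an \emph{$A$-part} is a component, with at least two vertices, of $G[\bigcap_{c\in A}\Gamma_c]$. If $j=4$, pieces and parts coincide. If $j=3$, no two full vertices are adjacent, every piece is a union of parts, and two parts can share only full vertices. In this case $f$ denotes the color outside $A$.

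\smallskip
\emph{Observation.} Let $M$ be a piece with several parts. Suppose that no vertex of $M$ with a full neighbor is mixed on an edge of a part of $M$ not containing it. Then all parts of $M$ have the same full vertices, and some vertex of $M$ is adjacent to all of them.

To see this, let parts $F,F'$ share a vertex $z$, and take neighbors $b\in F$ and $b'\in F'$ of $z$. Then $b$ is complete to $F'$ and $b'$ is complete to $F$. So a full vertex of either part lies in both, and is adjacent to $b$.

\smallskip
\emph{Eliminating a piece.} Let $K$ be a piece in which no edge of width $j$ lies in a violation. A vertex outside an $A$-part of $K$ whose list meets $A$ is then complete or anticomplete to that part. We delete $K$ or replace it by one of its vertices, as follows.

If $j=4$, then $G'$ is connected and has a vertex that is not full. So $K$ has a neighbor, and all its neighbors are complete to it. Replace $K$ by one of its vertices, with demand $\chi(G[K])\le3$.

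Next let $j=3$, and let $K$ be a single $A$-part. Forbid $f$ on the vertices of $K$ that have a neighbor with list $\{f\}$. If $K$ has no other kind of neighbor, give $f$ to all its vertices that may use it (they form a stable set), meet the remaining demands from $A$ by Theorem~\ref{thm:three}, and delete $K$. Otherwise some vertex is complete to $K$. Then the least number $\alpha$ of colors in a solution on $K$ is 2 or 3, and we can compute which sets of $\alpha$ colors suffice. The colors of $A$ play symmetric roles, and an unused one can replace $f$. So there are two cases.
\begin{itemize}
\item Every set of $\alpha$ colors suffices. Keep a full vertex of $K$ on which $f$ is not forbidden.
\item A set suffices exactly when it contains $\alpha$ colors of $A$. Keep a vertex with list $A$.
\end{itemize}
In both cases the vertex kept gets demand $\alpha$.

Finally, let $j=3$ and let $K$ have several parts. In the proof of the observation, every vertex of $F\setminus F'$ is adjacent to $b'$, and so is complete to $F'$. Thus the vertices of $K$ with different lists are pairwise adjacent, and there are at least three different lists. We can decide whether a set of colors suffices for $K$ by distributing it among these classes and using Theorem~\ref{thm:three}. Let $z\in K$ be full. For each $c$, the set $K\cap\Gamma_c$ is a union of parts containing $z$, so each vertex of $\Gamma_c\setminus K$ is complete or anticomplete to it. If $z$ has no neighbor outside $K$, solve $K$ and delete it. Otherwise replace $K$ by $z$ with demand 3, and permit the triples that suffice for $K$.

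A vertex kept in this way lies in no later piece for the same $j$.

\smallskip
\emph{The iteration.} We repeat the following steps until no piece remains.
\begin{enumerate}[(i)]
\item If $j=3$, color and delete each full vertex of demand 1 that lies in a piece and has a color occurring in no list of a neighbor. Call the resulting pieces \emph{old}.
\item Perform a round. Call an old piece \emph{dirty} if it now contains a violation with an edge of width $j$.
\item Eliminate every current piece that is not contained in a dirty old piece.
\item For each dirty old piece, pin at most five vertices, as specified below.
\end{enumerate}
Consider a violation with an edge of width $j$ after step (ii). It was not a violation before the round, so its two edges then had the same set $A$ of common colors, with $|A|=j$. Hence it lies in an old piece, which justifies (iii). Such violations with the same $A$ in different old pieces are anticomplete. By Lemma~\ref{lem:round}, the number of dirty pieces is bounded. It remains to choose the pins so that the number of iterations is bounded.

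If $j=4$, call every old piece \emph{simple}, with $A=[4]$. If $j=3$, call an old piece \emph{simple} if, before the round, it is a single $A$-part and none of its full vertices has a neighbor whose list properly contains $\{f\}$. By (i), each of its full vertices of demand 1 then has a neighbor with list $\{f\}$. So every vertex of a simple piece receives a color of $A$ in every solution. Later pieces inside a simple piece are simple, with the same $A$.

Let $M$ be a dirty piece that is not simple. In the first iteration for $j=3$ we pin nothing for $M$. In later iterations, we claim that some vertex $t$ is adjacent to all full vertices of $M$. Here lists are taken before the current round. A neighbor of a full vertex was not full when we started on $j=3$. So, by the first round for $j=3$, it is not mixed on an edge of an $A$-part if its list contains $f$ and meets $A$. If $M$ has several parts, the observation gives $t$. Otherwise take for $t$ a neighbor of a full vertex whose list properly contains $\{f\}$. In either case $t$ lies in $M$ or has a list of size two, so it survives (iii). We pin $t$. All later pieces inside $M$ have no full vertices, and so are simple.

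Now let $M_1\supseteq M_2\supseteq\cdots$ be dirty simple pieces from consecutive iterations, where $M_1$ lies in no earlier simple piece. For $M_1$, let $S_1$ consist of any one of its vertices. For $M_{i+1}$, let $S_{i+1}$ be a shortest path from $S_i\cap M_i$ to $M_{i+1}$ within what remains of $M_i$. We pin each vertex of these sets with a color of $A$ that it receives.

The path $S_{i+1}$ exists. Step (i) deletes no vertex of $M_i$, and the pinned vertices lie in no piece inside $M_i$. All vertices of $M_i$ have lists meeting $A$, so a piece eliminated inside $M_i$ is complete to its neighbors in $M_i$ and is replaced by one vertex. Thus what remains of $M_i$ is connected. It is $P_6$-free by (W), so $|S_{i+1}|\le5$.

Consecutive sets $S_i$ intersect. If $l\ge i+2$, then $S_l\subseteq M_{i+1}$ is anticomplete to $S_i$. So a shortest path from $S_1$ to $S_n$ in their union meets every $S_i$, and has at least $n/2$ vertices. Since $M_1$ is $P_6$-free, $n\le10$. An edge of width $j$ survives an iteration only inside a dirty piece, so the number of iterations is bounded.
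\end{proof}

\paragraph{Overlapping pairs of colors.}
An \emph{overlap} is a pair of edges $zx,zu$ of width two with $|R(zx)\cap R(zu)|=1$. To \emph{set aside} a vertex means to fix its color and delete it, without yet changing the lists of its neighbors. From then on, we consider only solutions that are compatible with this color.

\begin{lemma}\label{lem:overlap}
With a bounded number of guesses, and setting some vertices aside, the instance from Lemma~\ref{lem:width} can be reduced to one that satisfies \textup{(W)}, has no overlap, and has only lists of size at least two.
\end{lemma}

\begin{proof}
Perform eleven rounds, and set aside all vertices with lists of size one. Suppose an overlap remains, say $R(zx)=\{1,2\}$ and $R(zu)=\{1,3\}$.

We apply Corollary~\ref{cor:stable} to sets $Z\supseteq\{z,x,u\}$. Write $M$ for the lists at the time it provides, and $R_M$ for the corresponding sets of common colors. Since widths are at most two, $R_M(zx)=\{1,2\}$ and $R_M(zu)=\{1,3\}$. We repeatedly use two facts. A list of size at least three meets every list in $Z$. Also, two incident edges in $Z$ with different $R_M$ lie in a triangle, provided the three lists pairwise intersect. In particular, $x$ is adjacent to $u$.

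\smallskip
\emph{Claim.} Let $t\in Z$ be a neighbor of $z$ with $|R_M(zt)|=2$. Then $t$ is adjacent to $x$ or $u$. If $y\in Z\setminus\{z\}$ is adjacent to $t$ but not to $z$, and $M(y)$ meets $M(t)$, then $y$ is adjacent to both $x$ and $u$.

Choose $t'\in\{x,u\}$ with $|R_M(zt')\cap R_M(zt)|=1$. Then $t$ is adjacent to $t'$, and $R_M(tt')\ne R_M(zt)$. Since $R_M(yt)=R_M(zt)$ meets $M(t')$, the vertex $y$ is adjacent to $t'$. Repeating this with $t'$ in place of $t$ proves the claim.

\smallskip
Let $Y$ consist of $z$, its neighbors, and the common neighbors of $x$ and $u$, all taken in the remaining graph. Let $vy$ be an edge of positive width with $v\in Y$ and $y\notin Y$. We show that $v$ has color 4 in every solution. Take $Z=\{z,x,u,v,y\}$.

Suppose first that $v$ is not adjacent to $z$, so that it is adjacent to $x$ and $u$. Its list meets $M(x)$ or $M(u)$, say $M(x)$. Then $R_M(vx)=\{1,2\}$. So $M(v)$ also meets $M(u)$, and $R_M(vu)=\{1,3\}$. Likewise $M(y)$ meets $M(x)$ or $M(u)$, and by the claim $y$ is adjacent to neither vertex whose list it meets. It follows in the same way that $R_M(yv)$ equals both $\{1,2\}$ and $\{1,3\}$, which is impossible.

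So $v$ is adjacent to $z$, and $|R_M(zv)|=1$ by the claim. Hence $M(z)=\{1,2,3\}$, $M(v)=\{i,4\}$ and $R_M(yv)=\{i\}$ for some $i\le3$. If $4\in M(x)$, then $v$ is adjacent to $x$, and then so is $y$, contrary to the claim. Thus $4\notin M(x)$, and similarly $4\notin M(u)$. The triangle $zxu$ therefore uses all of the colors $1,2,3$. Moreover, $v$ is adjacent to each of its vertices whose list contains $i$. So $v$ has color 4.

Set aside all such vertices $v$. No edge of positive width now leaves the rest of $Y$. By the claim, every vertex of $Y$ with a list of size at least three is adjacent to two of $z,x,u$. After fixing the colors of $z,x,u$, each other vertex of $Y$ has at most two colors left. So we can solve $Y$ by \textsc{2Sat} and delete it. We repeat this, without further rounds or guesses, until no overlap remains.
\end{proof}

\paragraph{Reduction to \textsc{2Sat}.}
Let $\Lambda$ denote the lists given by Lemma~\ref{lem:overlap}, and put $\RL(uv)=\Lambda(u)\cap\Lambda(v)$. An edge is \emph{thick}, \emph{with pair} $\Pi$, if $\RL(uv)=\Pi$ has size two. Write $\oP=[4]\setminus\Pi$. We continue to use $L$ and $\Gamma_c$ for the current lists. A vertex is \emph{heavy} if $|L(v)|\ge3$.

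\begin{lemma}\label{lem:normal}
With a bounded number of guesses, and allowing twins to be added, we can reduce to an instance with all demands equal to 1, lists $L(v)\subseteq\Lambda(v)$ of size at least two, and no constraints from vertices set aside, such that the following hold.
\begin{enumerate}[(a)]
\item Every edge has $|\RL|\le2$. The pairs of two thick edges at a vertex are equal or disjoint.
\item If $u,b,a$ is an induced path whose lists $L$ pairwise intersect, then $\RL(ub)=\RL(ba)$.
\item Call $u$ \emph{robust} if $|\Lambda(u)|=3$ and \textup{(b)} remains true when $L(u)$ is replaced by $\Lambda(u)$. Let $u,x,z$ be an induced path and $\Pi\subseteq L(x)\cap L(z)$ a pair. If $\Lambda(u)=\Pi\cup\{e\}$ with $e\notin\Pi$, and $L(u)$ contains $e$ and meets $\Pi$, then $u$ is robust.
\item For each color $c$, the vertices $v$ with $c\in\Lambda(v)$ induce a $P_6$-free graph.
\item If $u$ lies on a thick edge with pair $\Pi$ and $d\in\Pi\setminus L(u)$, then no induced $P_5$ starts at $u$ and has its other vertices in $\Gamma_d$.
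\item Every heavy vertex lies on a thick edge.
\item If $|\Lambda(z)|=3$, $z$ lies on a thick edge with pair $\Pi$, and $L(z)\ne\Pi$, then the neighbors of $z$ with list $\oP$ form a stable set.
\end{enumerate}
\end{lemma}

\begin{proof}
Perform eleven rounds. Properties (a) and (d) already hold, and (b) follows from the first round. For (c), we may ignore vertices with lists of size one, since they are deleted below. Apply Corollary~\ref{cor:stable} to $u,x,z$ and the other two vertices of a given three-vertex path through $u$. At the time it provides, $u,x,z$ is not a violation, so the list of $u$ is still $\Lambda(u)$. At least one round has been completed by the end of that time. So the given path satisfies (b) with $\Lambda(u)$ in place of $L(u)$.

Properties (a)--(d) survive deleting vertices and shrinking $L$. They also survive the following \emph{copying} operation. Let $\Pi\subseteq L(v)$ be a pair such that all thick edges at $v$ have pair $\Pi$ or $\oP$, and add a twin $v'$ of $v$ with $L(v')=\Lambda(v')=\Pi$. Indeed, for $w\neq v$ the set $\RL(v'w)$ is empty or equal to $\RL(vw)$, and no induced path with at least three vertices contains both $v$ and $v'$.

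Remove the colors of the vertices set aside from the lists of their neighbors. Then repeatedly apply the first applicable rule below.
\begin{enumerate}[1.]
\item If $|L(v)|=\delta(v)$, color $v$, remove its colors from the lists of its neighbors, and delete it.
\item If $\delta(v)\le2$ and some $c\in L(v)$ occurs in no list of a neighbor, give $c$ to $v$. Remove $c$ from $L(v)$, lower the demand by one, and delete $v$ if the demand becomes zero.
\item Let $\delta(v)=3$, so that $v$ is full. If $v$ is isolated, color and delete it. Otherwise all its neighbors must get the same color, so by (a) they have the same list $\Pi$. Give $v$ the colors $\oP$. Replace it by a copy of demand 1, and restrict the list of the copy to those $c\in\Pi$ for which $\oP\cup\{c\}$ is permitted.
\item Let $\delta(v)=2$, so that $v$ is heavy. By (a), there is a pair $\Pi$ as in the copying operation. Every solution gives $v$ a color of $\Pi$. This is clear if $|L(v)|=3$, and otherwise $v$ has a neighbor with list $\oP$ by rule 2. Add the copy $v'$, and give both $v$ and $v'$ demand 1.
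\item If $z$ is heavy and lies on no thick edge, delete it.
\item If (g) fails at $z$, remove the color in $\Lambda(z)\setminus\Pi$ from $L(z)$.
\end{enumerate}

Only rule 5 needs justification. By rule 2, $z$ has a neighbor, so we may assume that $L(z)=\Lambda(z)=\{1,2,3\}$. Its neighbors form nonempty sets $T_1,T_2,T_3$, where the vertices of $T_i$ have list $\{i,4\}$. By (b), these sets are pairwise complete, and every vertex of $\Gamma_4$ with a neighbor in their union lies in their union. Each $T_i$ is stable, since otherwise the neighbors of $z$ would use all of $1,2,3$ in every solution. In a solution without $z$, at most one $T_i$ uses color 4. Recolor that set, or any one of the three if there is none, entirely with 4. This frees a color for $z$.

The rules terminate in polynomial time, and give (f) and (g). Suppose that a path contradicts (e). Then $u$ is mixed on an edge in $\Gamma_d$, and it did not lose $d$ by rule 2 or rule 6. So it lost $d$ in a round, or because a neighbor was colored $d$. In either case $u$ has a neighbor $s\in\Gamma_d^0$ with no neighbor in $\Gamma_d$; in the first case this is (W). Here we regard copies as members of $\Gamma_d^0$ when their originals are, which keeps this set $P_6$-free. Adding $s$ to the path gives an induced $P_6$ in $\Gamma^0_d$, a contradiction.
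\end{proof}

\begin{lemma}\label{lem:sat}
An instance as in Lemma~\ref{lem:normal} can be solved in polynomial time.
\end{lemma}

\begin{proof}
The letters (a)--(g) refer to Lemma~\ref{lem:normal}. By (b), a heavy vertex with $|\Lambda|=3$ is robust. We begin with the following fact.
\begin{itemize}
\item[$(*)$] Let $z$ be robust with $\Lambda(z)=\{1,2,3\}$, and let it have a neighbor $b$ with $\Lambda(b)=\{1,2,4\}$. Then every neighbor of $z$ has $\Lambda$ equal to $\{1,2\}$, $\{1,2,4\}$ or $\{3,4\}$.
\end{itemize}
By (a), the only other possibility is a neighbor with $\Lambda=\{i,4\}$, $i\in\{1,2\}$. It would be adjacent to $b$ by robustness, contrary to (a) at $b$.

\smallskip
\emph{Blocks.} By (a) and (f), the thick edges at a heavy vertex determine a partition $\{\Pi,\oP\}$ of the colors. We call its two pairs the \emph{sides} of the vertex. A \emph{$\Pi$-block} is a component of the graph induced on $\{v:\Pi\subseteq L(v)\}$ that contains a heavy vertex with side $\Pi$. Every vertex of a $\Pi$-block lies on a thick edge with pair $\Pi$ or $\oP$.

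If $|\Pi\cap\Pi'|=1$, then a $\Pi$-block and a $\Pi'$-block are anticomplete. Indeed, by (a) they are disjoint and no edge between them is thick. If there were an edge between them, (b) would make them complete. But an edge between two heavy vertices is thick.

\smallskip
\emph{The formula.} Call a vertex \emph{hidden} if it lies in a block and is not heavy, and \emph{visible} otherwise. Each visible vertex has a Boolean variable. For a heavy vertex, it selects a side; for any other, it selects one of the two colors in the list. An assignment $\sigma$ defines lists $L_\sigma$ of size at most two: we restrict each visible vertex to its selection, and leave the hidden vertices unchanged. There are two kinds of clauses.
\begin{enumerate}[(I)]
\item Forbid every assignment to at most two visible vertices under which these vertices, together with all hidden vertices, cannot be colored.
\item Let $zb$ be an edge with $z$ robust, $\Lambda(z)=\Pi\cup\{e\}$ and $\Lambda(b)=\Pi\cup\{f\}$, where $\oP=\{e,f\}$, $e\in L(z)$ and $f\in L(b)$. Forbid that $L_\sigma(z)$ and $L_\sigma(b)$ are both contained in $\Pi$.
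\end{enumerate}
In (II), both $z$ and $b$ are visible by (a). So this is a \textsc{2Sat} formula, and it can be built in polynomial time.

\smallskip
\emph{A solution gives a satisfying assignment.} Every solution satisfies (I). Choose a solution that maximizes the number of vertices with $|\Lambda|=3$ that lie on a thick edge and are colored outside its pair. Suppose that it fails (II) at $zb$, with $\Pi=\{1,2\}$, $e=3$ and $f=4$. Let $T$ be the set of neighbors of $z$ with list $\{3,4\}$. It is stable by (g), and by $(*)$ it contains all neighbors of $z$ in $\Gamma_3$.

If no vertex of $T$ has a neighbor colored 4, recolor $T$ with 4 and $z$ with 3. Otherwise let $w$ be such a neighbor. By robustness $w$ is adjacent to $z$, so $\Lambda(w)=\{1,2,4\}$. By robustness again, $w$ is complete to $T$, so no vertex of $T$ has color 4. Every neighbor of $b$ in $\Gamma_4$ is adjacent to $z$ by robustness, and therefore lies in $T$ by $(*)$ and (a). So we can recolor $b$ with 4. Both cases contradict the choice of the solution.

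\smallskip
\emph{A satisfying assignment gives a solution.} Suppose that $\sigma$ satisfies the formula, but there is no coloring from the lists $L_\sigma$. Call $v$ \emph{fixed} if $|L_\sigma(v)|=1$. Adjacent fixed vertices have different colors by (I). Every other vertex $v$ lies in an $L_\sigma(v)$-block, so two adjacent vertices that are not fixed have equal or disjoint lists. Hence there is a minimal uncolorable set $O$ all of whose lists $L_\sigma$ lie in one pair, say $\Pi=\{1,2\}$.

By minimality, $O$ is an induced path whose fixed vertices are exactly its ends, or an induced odd cycle with at most two fixed vertices, which are consecutive. The other vertices of $O$ induce a connected subgraph of one $\Pi$-block $F$. By (I), $O$ has at least three visible vertices, so some heavy vertex of $O\cap F$ is not fixed. Note that the list $L$ of each visible vertex of $O$ has a color outside $\Pi$, since otherwise the vertex would be a hidden vertex of $F$.

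Suppose first that some $u\in O$ has $\Pi\not\subseteq\Lambda(u)$. Then $u$ is fixed, say with color 1, and by (b) it is complete to $F$. By (a), no edge from $u$ to $F$ is thick. So we may assume that $\Lambda(u)=\{1,4\}$ and that all heavy vertices of $F$ have $\Lambda=\{1,2,3\}$. By $(*)$, every thick edge at such a vertex leads to a hidden vertex of $F$. In particular $F$ has a hidden vertex $x$, and no two of its heavy vertices are adjacent. Since $u$ is complete to $F$, the set $O$ is either a triangle consisting of $u$ and two vertices of $F$, or a set $\{u,z,u'\}$ with $z$ heavy and $u'$ fixed with color 2. In the first case $O$ has at most two visible vertices. In the second, $zu'$ is not thick, so $u'$ is complete to $F$ by (b), and $\{u,x,u'\}$ is uncolorable. Both cases contradict (I).

So $\Pi\subseteq\Lambda(v)$ for all $v\in O$, and $|O|\le5$ by (d). If two visible vertices of $O$ are adjacent, their sets $\Lambda$ are $\{1,2,3\}$ and $\{1,2,4\}$. By (II) neither is robust, so neither is heavy, and both are fixed. Since there are three visible vertices, $O$ must consist of a path $u,x,z,x',u'$, possibly with the extra edge $uu'$, where $z$ is heavy and $u,u'$ are fixed. As $O$ is minimal and uncolorable, we may assume that $u$ has color 1 and $u'$ has color 2. If $uu'$ is an edge, then $u$ is robust by (c), contrary to (II). Otherwise, $2\notin L(u)$ while the other four vertices lie in $\Gamma_2$, contrary to (e).

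Thus there is a coloring from the lists $L_\sigma$, and a second use of \textsc{2Sat} finds it.
\end{proof}

We now put the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the components separately, so let $G$ be connected with at least one edge. Run the reductions of Lemmas~\ref{lem:start}, \ref{lem:width}, \ref{lem:overlap} and~\ref{lem:normal} for all choices of the guesses. Solve each resulting instance by Lemma~\ref{lem:sat}, and undo the reductions. Abandon a branch if a step fails or exceeds its bound, and output a coloring only after checking it.

The numbers of rounds and iterations are bounded. Each of them adds a number of witnesses that is bounded in terms of $r$ and the number of earlier witnesses. So there are polynomially many branches, and each takes polynomial time. If $G$ is 4-colorable, the lemmas show that some branch succeeds.
\end{proof}

Table~\ref{tab} combines Theorem~\ref{thm:main} with the hardness result of the next section.

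\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c|c|c}
$F$ & empty & $rP_1$ & $rP_2$ & $P_3$ & $2P_3$\\
\hline
$H=P_5+F$ & P~\cite{hoang} & P~\cite{CGKP} & \textbf{P} & not treated & \textbf{NPC}\\
$H=P_6+F$ & P~\cite{CSZ} & \textbf{P} & \textbf{P} & \textbf{NPC} & \textbf{NPC}\\
$H=P_7+F$ & NPC~\cite{huang} & NPC & NPC & NPC & NPC
\end{tabular}
\caption{The complexity of 4-coloring $H$-free graphs. Entries in bold are proved here.}
\label{tab}
\end{table}

\section{Hardness result}

We show that the edges in $P_6+rP_2$ cannot be replaced by even one longer path. As in the reductions of~\cite{GPS,huang}, we keep induced paths short by adding all edges between classes of vertices that use disjoint sets of colors.

\begin{theorem}\label{thm:hard}
The 4-coloring problem is NP-complete for graphs that are both $(P_6+P_3)$-free and $(P_5+2P_3)$-free.
\end{theorem}

\begin{proof}
We reduce from \textsc{3Sat}. The graph has a clique $S=\{s_1,s_2,s_3,s_4\}$ and five further classes of vertices, with the lists
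\[
X:\{1,2\},\qquad Y:\{3,4\},\qquad A:\{1,4\},\qquad B:\{2,3\},\qquad C:\{1,3,4\}.
\]
A vertex outside $S$ is adjacent to $s_i$ exactly when $i$ is not in its list. We make $X$ complete to $Y$, and $A$ complete to $B$. For each variable, $Y$ contains two adjacent vertices, one for each of its literals. For each clause with literals $\ell_1,\ell_2,\ell_3$, we add a vertex $c\in C$ and three paths
\[
\ell_1,b_1,x_1,c;\qquad \ell_2,b_2,x_2,a_2,c;\qquad \ell_3,b_3,x_3,a_3,y_3,c.
\]
Their inner vertices are new, and each belongs to the class named by its letter. There are no other edges.

We may assume that $s_i$ has color $i$, so that the lists are enforced. Regard a literal as true if it has color 4. If all three literals of a clause are false, then each $b_i$ has color 2, each $x_i$ has color 1, both $a_i$ have color 4, and $y_3$ has color 3. This leaves no color for $c$. Conversely, given a satisfying assignment, choose a true literal in each clause. Use the colors just listed on the other two paths. On the chosen path, give every inner vertex the other color of its list. Then $c$ can take color 1, 4 or 3, according to whether we chose the first, second or third path. So the graph is 4-colorable exactly when the formula is satisfiable.

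Consider the four graphs induced on $C$, one of $X,Y$, and one of $A,B$. Their components are paths with at most four vertices or double stars, so they are $P_5$-free. Also, each of the sets $X\cup C$, $Y\cup C$, $A\cup C$, $B\cup C$ and $X\cup B$ induces a graph of maximum degree at most one.

Let $T$ be an induced $P_3$, and let $M$ be the set of vertices anticomplete to $T$. There are four cases.
\begin{enumerate}[1.]
\item $T$ contains some $s_i$. Then all vertices of $M$ have $i$ in their lists, so $M$ lies in one of the four graphs and is $P_5$-free.
\item $T$ avoids $S$, and meets both $X\cup Y$ and $A\cup B$. Then $M\setminus S$ lies in one of the four graphs. If $s_i\in M$, then all lists in $T$ contain $i$. We have $i\ne2$, since $X\cup B$ contains no $P_3$. Hence $s_i$ is isolated in $M$, and again $M$ is $P_5$-free.
\item $T\subseteq X\cup Y\cup C$. Then $T$ meets both $X$ and $Y$, so $M\subseteq A\cup B\cup C$.
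\item $T\subseteq A\cup B\cup C$. Then $T$ meets both $A$ and $B$, so $M\subseteq X\cup Y\cup C$.
\end{enumerate}
In the last two cases, the neighborhood in $M$ of a vertex of $C$ is a clique, and $M\setminus C$ is $P_4$-free. The four inner vertices of an induced $P_6$ would lie in $M\setminus C$, so $M$ is $P_6$-free. Thus the graph is $(P_6+P_3)$-free.

Finally, in an induced $P_5+2P_3$, both copies of $P_3$ would fall under cases 3 and 4. Being anticomplete, they would fall under different cases. The $P_5$ would then lie in the stable set $C$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $H$ is not a disjoint union of paths, or contains an induced $P_7$, the problem is NP-complete by~\cite{KL,LG} and Theorem~\ref{thm:paths}. Otherwise $P_6$ is a component of $H$. If another component has at least three vertices, Theorem~\ref{thm:hard} applies. If not, Theorem~\ref{thm:main} does.
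\end{proof}

\section{Conclusion}

We have classified the 4-coloring problem for $H$-free graphs whenever $H$ contains an induced $P_6$. Theorem~\ref{thm:main} also covers $P_4+rP_2$ and $P_5+rP_2$. It does not complete the classification for four colors, since it says nothing about graphs such as $2P_4$ and $P_5+P_3$. The exponent in our running time depends on $r$ and is very large, and we have made no attempt to reduce it.

We also do not improve the approximation guarantee of~\cite{source}. Exact 3-coloring of $P_t$-free graphs is W[1]-hard with parameter $t$~\cite{Rz}. It would be interesting to know whether 3-colorable $P_t$-free graphs can nevertheless be colored in time $f(t)\cdot n^{O(1)}$ with a number of colors that does not depend on $t$.

\end{document}
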